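\documentclass[11pt]{amsart}
\usepackage{amssymb, amsfonts}

\def \gbar {{\bar g}}
\def \res {{\operatorname{Res}}}
\def \diag {{\operatorname{diag}}}
\def \ch {{\operatorname{ch}}}
\def \m {{\mathcal M}}
\def \n {{\mathcal N}}
\def \F {{\mathcal F}}
\def \V {{\mathcal V}}
\def \X {{\mathsf X}}
\def \Y {{\mathsf Y}}
\def \su {{\mathfrak{su}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Intersections by adding handles]{Adding handles and intersections on the moduli space of bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Witten--Szenes--Jeffrey--Kirwan residue formula for the intersection numbers of Verlinde type on the moduli space of stable bundles of coprime rank and degree over a curve. Adding a handle to the curve amounts to dividing by the discriminant of the universal bundle. Once such denominators are allowed, one Euler class computation and the Chinese remainder theorem lower the rank by one, at the cost of one residue. No localization, wall-crossing, virtual classes or limits are used.
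\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Narasimhan and Seshadri, a stable bundle on a curve of genus $g$ is described by $2g$ unitary matrices subject to one relation. The entries of these matrices are sections of line bundles on a flag bundle over the moduli space $\n$, and suitable groups of entries vanish exactly when the matrices are block diagonal. We show that this fact, applied to surfaces of genus {\it larger} than $g$, computes the intersection numbers of Verlinde type on $\n$. The answer appears directly as an iterated residue.

The numbers in question were found in rank $2$ by Thaddeus \cite{Th}. In general they were predicted by Witten \cite{Wi} as sums over representations, which Szenes \cite{Sz} converted into residues. Several proofs are known. Jeffrey and Kirwan \cite{JK} localize on a singular noncompact extended moduli space. Liu \cite{L} studies the heat kernel at small time, Meinrenken \cite{Me} finds the Fourier coefficients of Duistermaat--Heckman distributions by localization (see also \cite{AMW}), and Teleman and Woodward \cite{TW} take a limit of an index formula on the moduli stack. These three methods lead to Witten's sums, which must then be turned into residues. Marian and Oprea \cite{MO} compare $\n$ with a Quot scheme by a theorem of Marian \cite{Ma}, and extract the leading term of the Vafa--Intriligator formula. More recently, wall-crossing was used by Szenes and Trapeznikova \cite{ST} to prove the parabolic Verlinde formula, and by Bu \cite{Bu} and Moreira \cite{Mo} to determine the intersection numbers within Joyce's vertex algebras.

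Our aim is a proof which needs none of this machinery. Besides the Narasimhan--Seshadri correspondence, we use the description of an Euler class by the zeros of a section, the fact that $\n$ is a point in genus $1$, and the existence of the theta line bundle in rank $2$.

The idea of regarding matrix entries as sections is due to Weitsman \cite{We}, who obtained from it recursions and vanishing in rank $2$; see also \cite{Y}. In higher rank it was used to prove vanishing theorems by Jeffrey and Weitsman \cite{JW} and by Gamse and Weitsman \cite{GW}. These papers are the closest to ours. What we believe to be new is the use of extra handles to invert the differences of the Chern roots, together with the splitting formula of Lemma \ref{split}. Other features of the argument have precedents. Comparison of different genera goes back to \cite{Th}, and induction on the rank through punctured surfaces to \cite{JK}. The Hecke correspondence plays a role like ours in \cite{BS} and \cite{ST}. Our last step is an algebraic counterpart of the residue manipulations in \cite{Sz}, \cite{JK} and \cite[Section 3]{MO}.\\

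We fix the notation, following \cite{MO}. Let $C$ be a smooth complex projective curve of genus $g$, and put $\gbar=g-1$. It will be convenient to allow $g=1$. Let $r\geq 2$ and $d$ be coprime, and let $\n$ parametrize the stable bundles on $C$ of rank $r$ with a fixed determinant of degree $d$. For a universal bundle $\V$ on $\n\times C$, let $a_i$ and $f_i$ be the K\"unneth components of $c_i(\V)$ along $1\in H^0(C)$ and along the point class $\omega\in H^2(C)$. If $\theta_1,\ldots,\theta_r$ are the Chern roots of $\V$ over a point of $C$, and $s_i$ are the elementary symmetric functions, the normalized classes are
$$\bar a_i=s_i\left(\theta_1-\frac{a_1}{r},\ldots,\theta_r-\frac{a_1}{r}\right),\qquad \bar f_2=f_2-\frac{d(r-1)}{r}a_1.$$
Take variables $\X_1,\ldots,\X_r$ with sum zero, and set $\Y_i=\X_i-\X_{i+1}$. Braces will denote fractional parts.

\begin{theorem}\label{main}
For every $g\geq 1$ and every polynomial $\mathsf P$,
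\begin{multline*}
\int_{\n}\exp(\bar f_2)\,\mathsf P(\bar a_2,\ldots,\bar a_r)=\\
(-1)^{\gbar\binom r2}\,r^{\gbar}\,\res_{\Y_1=0}\ldots\res_{\Y_{r-1}=0}\left(\prod_{i=1}^{r-1}\frac{e^{\{di/r\}\Y_i}}{e^{\Y_i}-1}\right)\frac{\mathsf P(s_2(\X),\ldots,s_r(\X))}{\prod_{i<j}(\X_i-\X_j)^{2\gbar}}.
\end{multline*}
The residue in $\Y_{r-1}$ is taken first, and in each residue the remaining $\Y_i$ are held constant.
\end{theorem}

This is Theorem 1 of \cite{MO}. To prove it, we consider for each diagonal $t\in SU(k)$ of a suitable kind the manifold $\F_g(t)$ of solutions of $\prod_{j=1}^g[A_j,B_j]=t$ in $U(k)$, up to diagonal conjugation. With $\Delta$ the Vandermonde product of the Chern roots, and $f$ the analogue of $\bar f_2$, the number
$$\langle h\rangle_t=\int_{\F_g(t)}e^f\,\Delta^{2g-1}h$$
turns out to be independent of $g$. It is therefore defined for rational functions $h$ with arbitrary poles along $\Delta=0$. Now require half of the handles to lie in the upper left block $U(k-1)$ and the other half in the lower right block $U(2)$, up to diagonal matrices. The equation then decouples, and this evaluates $\langle h\rangle_t$ in terms of ranks $k-1$ and $2$ for a certain class of functions $h$. By partial fractions, every $h$ is a sum of permutations of such functions.\\

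Section \ref{setup} introduces the manifolds $\F_g(t)$ and relates them to $\n$. The two computations with zero loci are made in Section \ref{zero}. In Section \ref{residues} we treat rank $2$ and carry out the induction.

\section{Verlinde-type intersections through unitary matrices}\label{setup}

\subsection{Families and the class $f$}
Cohomology is taken with real coefficients. Let $t=\diag(t_1,\ldots,t_k)\in SU(k)$ and $g\geq 0$. A {\it family of type $(g,t)$} over a manifold $S$ consists of Hermitian line bundles $L_1,\ldots,L_k$ on $S$ and unitary automorphisms $A_1,B_1,\ldots,A_g,B_g$ of $L_1\oplus\cdots\oplus L_k$ with
$$[A_1,B_1]\cdots[A_g,B_g]=t.$$
We call the pairs $(A_j,B_j)$ {\it handles}, and we write $\theta_i=c_1(L_i)$.

Build the closed surface $\Sigma_g$ by attaching a disc to a wedge of $2g$ circles, with vertex $p$, along the product of commutators. Taking the $A_j,B_j$ as monodromies, we obtain a family of flat bundles on the wedge, with fiber $\bigoplus L_i$ at $p$ and monodromy $t$ around the boundary of the disc. Choose a real diagonal matrix $\xi$ with $\exp(2\pi i\xi)=t$. The path $\exp(2\pi iu\xi)$, $0\leq u\leq 1$, identifies the bundle along the boundary with the constant bundle $\bigoplus L_i$, and so extends it over the disc. The result is a bundle $\V_\xi$ on $S\times\Sigma_g$. Its determinant is glued by a loop of winding number $\sum\xi_i$. We orient the disc, once and for all, so that the degree of $\V_\xi$ along $\Sigma_g$ is $+\sum\xi_i$. Writing $pr_\star$ for integration over $\Sigma_g$, we set
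\begin{equation}\label{deff}
f=\sum_i\xi_i\theta_i-pr_\star\,\ch_2(\V_\xi)\in H^2(S).
\end{equation}

Two families of types $(g',t')$ and $(g'',t'')$ with the same line bundles can be {\it concatenated}, by listing the handles of the second after those of the first. This gives a family of type $(g'+g'',t't'')$.

\begin{lemma}\label{additive}
The class $f$ is independent of $\xi$, and is unchanged when all $L_i$ are tensored by the same line bundle. It is additive under direct sums and under concatenation.
\end{lemma}

\noindent{\bf Proof.} Tensoring by a line bundle $M$ adds $(\sum\xi_i)\,c_1(M)$ to both $\sum\xi_i\theta_i$ and $pr_\star\ch_2(\V_\xi)$. Additivity under direct sums is clear.

For a concatenation take $\xi=\xi'+\xi''$. The path defined by $\xi$ is homotopic, through diagonal matrices and with fixed ends, to $\exp(2\pi iu\xi')$ followed by $t'\exp(2\pi iu\xi'')$. Hence $\V_\xi$ is the pullback, under the pinching map $\Sigma_{g'+g''}\to\Sigma_{g'}\vee\Sigma_{g''}$, of the bundle which equals $\V_{\xi'}$ and $\V_{\xi''}$ on the two pieces. This gives $f=f'+f''$.

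Finally, adding an integer matrix $\nu$ to $\xi$ is concatenation with the family of genus $0$ and logarithm $\nu$. For that family $\V_\nu=\bigoplus L_i\boxtimes\mathcal O(\nu_i)$ on $S\times\mathbb P^1$, and $f=0$.\qed

\subsection{The manifolds $\F_g(t)$}
Call $t$ {\it generic} if no nonempty proper subcollection of its entries has product $1$. For $g\geq1$ let
$$\mu:U(k)^{2g}\to SU(k)$$
be the product of commutators, and let $T$ be the group of diagonal unitary matrices modulo scalars, acting by conjugation. If a subspace of $\mathbb C^k$ is invariant under a tuple in $\mu^{-1}(t)$, then $t$ preserves it and has determinant $1$ on it. Thus for generic $t$ all these tuples are irreducible. The corank of $d\mu$ at a tuple is the dimension of its centralizer in $\su(k)$ \cite[Section 3]{G}. So $t$ is a regular value, $T$ acts freely on $\mu^{-1}(t)$, and
$$\F_g(t)=\mu^{-1}(t)/T$$
is a compact manifold.

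Lifting $T$ to the matrices with first entry $1$, we obtain a tautological family on $\F_g(t)$, hence classes $f$ and $\theta_i-\theta_j$. Any family of type $(g,t)$ is pulled back from this one after tensoring by $L_1^{-1}$, which does not affect these classes. For $k=1$, the manifold $\F_g(1)=U(1)^{2g}$ is the Jacobian $J$, the bundle $\V_0$ is the Poincar\'e bundle, and $f$ is the theta class $\Theta$.

We orient $U(1)^2$ as the Jacobian in genus $1$, so that $\int f=1$. We orient $U(k)^2$ by the splitting
$$\mathfrak u(k)^2=\left(\mathfrak u(1)^2\right)^k\oplus\mathbb C^{k(k-1)}$$
into entries on and above the diagonal, and $U(k)^{2g}$ as the product of its handles. For each $k\geq 2$ we fix any orientation of the even-dimensional space $W_k=\operatorname{Lie}(T)\oplus\su(k)$. Since the tangent space of $U(k)^{2g}$ is that of $\F_g(t)$ plus $W_k$, this orients $\F_g(t)$. In particular,
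\begin{equation}\label{jac}
\int_{\F_g(1)}e^f=1.
\end{equation}

From now on, a {\it polynomial} in $\X_1,\ldots,\X_k$ means a polynomial in the differences $\X_i-\X_j$. Under an integral sign it is evaluated at $\X_i=\theta_i$. We write $\Delta=\prod_{i<j\leq k}(\X_i-\X_j)$.

\subsection{Comparison with the moduli space of bundles}
Let $\zeta=\exp(2\pi id/r)$. The matrix $\zeta I\in SU(r)$ is generic because $r$ and $d$ are coprime. Let $\m$ be the moduli space of stable bundles of rank $r$ and degree $d$ with varying determinant. It is connected, and we again denote a universal bundle by $\V$. Identify $C$ with $\Sigma_g$ as oriented surfaces. We use the Narasimhan--Seshadri theorem \cite{NS}, \cite{D} in the following standard form, for which see \cite[Sections 6, 8, 9]{AB}.\\

{\it There is a diffeomorphism $\m\cong\mu^{-1}(\zeta I)/U(r)$. It identifies $\F_g(\zeta I)$ with the bundle of complete flags in $\V|_{\m\times p}$. Up to a common twist by a line bundle on $\F_g(\zeta I)$, the $L_i$ are the graded pieces of the flag, and $\V_\xi$ for $\xi=\frac dr I$ is the pullback of $\V$. The tangent space of $\m$ is $H^1(C,\mathfrak u(r))$, with coefficients twisted by the adjoint action, and a K\"ahler form is given by cup product and a fixed multiple of the trace form.}\\

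For $g=1$ the space $\n$ is a point \cite{At}. Let $\mathsf Q$ be the symmetric polynomial in the differences $\X_i-\X_j$ which equals $\mathsf P(s_2(\X),\ldots,s_r(\X))$ when $\sum\X_i=0$.

\begin{lemma}\label{compare}
With a sign $\pm$ independent of $g$ and $\mathsf P$,
$$\int_{\F_g(\zeta I)}e^f\,\Delta\,\mathsf Q=\pm(-1)^{\gbar\binom r2}\,\frac{r!}{r^g}\int_\n\exp(\bar f_2)\,\mathsf P(\bar a_2,\ldots,\bar a_r).$$
\end{lemma}

\noindent{\bf Proof.} The classes $f=\frac dra_1-pr_\star\ch_2(\V)$ and $\mathsf Q=\mathsf P(\bar a)$ come from $\m$, while $\Delta$ integrates to $\pm r!$ over a flag manifold. Tensor product defines a covering $\n\times J\to\m$ of degree $r^{2g}$. Since $c_1(\V)=a_1+d\omega$ on $\n\times C$, the pullback of $f$ is
$$\frac dra_1+(f_2-da_1)+r\Theta=\bar f_2+r\Theta.$$
As $\int_Je^{r\Theta}=r^g$, this accounts for the factor $r!/r^g$.

Our orientation of $\F_g(\zeta I)$ differs from the complex one by a sign $\epsilon_g$, and it remains to see that $\epsilon_{g+1}=(-1)^{\binom r2}\epsilon_g$. Append the handle $(A,B)=(I,I)$ to a point of $\F_g(\zeta I)$. The flag directions are unchanged, and the tangent space of $\m$ acquires the summand $H^1(\Sigma_1,\mathfrak u(r))=\mathfrak u(r)^2$. This summand is orthogonal to the rest under cup product, and the K\"ahler form on it is a multiple of $\operatorname{tr}(dA\wedge dB)$. On the diagonal entries this is the K\"ahler form of rank $1$, which induces our orientation. Each of the $\binom r2$ pairs $A_{jl}=x+iy$, $B_{jl}=x'+iy'$ above the diagonal contributes a nonzero real multiple of $dx\,dx'+dy\,dy'$. The square of this form is $-2\,dx\,dy\,dx'\,dy'$, so each pair gives a sign $-1$.\qed

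\section{Intersections on $\F_g(t)$ through zero loci}\label{zero}

We recall the excess formula for Euler classes, a case of the clean intersection formula \cite[Section 3]{Q}.\\

{\it Let $\sigma$ be a smooth section of a complex vector bundle $E$ over a compact oriented manifold $F$. Suppose that its zero set $Z$ is a submanifold, and that along $Z$ there is an exact sequence of real bundles $0\to TZ\to TF\xrightarrow{d\sigma}E\to O\to0$, where $O$ is a complex bundle. Orient $Z$ by this sequence. Then for all $\beta\in H^\star(F)$,
\begin{equation}\label{excess}
\int_Fe(E)\,\beta=\int_Ze(O)\,\beta.
\end{equation}}

Our sections are of the following kind. Let $H=U(k_1)\times\cdots\times U(k_m)$ be a block diagonal subgroup of $U(k)$. For $A\in U(k)$, let $\sigma_H(A)$ be the list of entries $A_{ij}$ with $i<j$ in different blocks. A block triangular unitary matrix is block diagonal, so the zero set of $\sigma_H$ is $H$. The vanishing is transverse: this is clear at the identity, and follows elsewhere on multiplying by elements of $H$. By our conventions, the orientation of $H^2\subset U(k)^2$ as a zero set is the product orientation of $\prod U(k_i)^2$.

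On $\F_g(t)$, the $(i,j)$ entry of any one of the $2g$ matrices is a section of $\operatorname{Hom}(L_j,L_i)$. Thus $\sigma_H$ of that matrix is a section of a bundle with Euler class $\prod(\theta_i-\theta_j)$, the product being over $i<j$ in different blocks.

\begin{lemma}\label{handle}
For generic $t$, $g\geq1$ and any polynomial $q$,
$$\int_{\F_{g+1}(t)}e^f\,\Delta^2\,q=\int_{\F_g(t)}e^f\,q.$$
\end{lemma}

\noindent{\bf Proof.} Apply $\sigma_H$, with $H=U(1)^k$, to the two matrices of the last handle. The Euler class is $\Delta^2$. Diagonal matrices commute, so the zero locus is $\F_g(t)\times\F_1(1)^k$. It is cut out transversally, because $t$ is a regular value of $\mu$ on $U(k)^{2g}\times H^2$, and it has the product orientation. By Lemma \ref{additive}, $f$ restricts to the sum of the classes $f$ of the factors. We conclude by \eqref{jac}.\qed\\

Let $R_k$ be the $\mathbb R$-algebra generated by the $(\X_i-\X_j)^{\pm1}$ for $i<j\leq k$; thus $R_1=\mathbb R$. For generic $t\in SU(k)$ and $h\in R_k$ we define
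\begin{equation}\label{bracket}
\langle h\rangle_t=\int_{\F_g(t)}e^f\,\Delta^{2g-1}h,
\end{equation}
where $g\geq1$ is any genus for which $\Delta^{2g-1}h$ is a polynomial. By Lemma \ref{handle}, the choice of $g$ does not matter.

For $k\geq2$, put
$$\Y=\X_{k-1}-\X_k,\qquad D=\prod_{j\leq k-2}(\X_j-\X_k),$$
and
$$t'=\diag(t_1,\ldots,t_{k-2},\,t_{k-1}t_k)\in SU(k-1),\qquad t''=\diag(t_k^{-1},t_k)\in SU(2).$$
If $t$ is generic, so are $t'$ and $t''$. Note that $\X_j-\X_k=(\X_j-\X_{k-1})+\Y$ lies in $R_{k-1}[\Y]$.

\begin{lemma}\label{split}
Let $t$ be generic, and let $h=\sum_mh_m\Y^m$, with $h_m\in R_{k-1}$, be divisible by $D$ in $R_{k-1}[\Y,\Y^{-1}]$. Then, with a sign depending only on $k$,
$$\langle h\rangle_t=\pm\sum_m\langle h_m\rangle_{t'}\,\langle\Y^m\rangle_{t''}.$$
\end{lemma}

\noindent{\bf Proof.} Let $H'=U(k-1)\times U(1)$ and $H''=U(1)^{k-2}\times U(2)$. Write $\Delta=\Delta'\,\Y D$, where $\Delta'$ is the Vandermonde product in $\X_1,\ldots,\X_{k-1}$. We work in genus $2n$, with $n$ large. Apply $\sigma_{H'}$ to the first $n$ handles and $\sigma_{H''}$ to the last $n$. The resulting map $\sigma$ cuts out
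$$G=(H')^{2n}\times(H'')^{2n}\subset U(k)^{4n}$$
transversally. On $\F_{2n}(t)$ it defines a section of a bundle $E$ with
$$e(E)=\left(\Delta/\Delta'\right)^{2n}\left(\Delta/\Y\right)^{2n}.$$

We first find the zero locus $Z$ of this section. On $G$ we have $\mu=\mu'\mu''$, where $\mu'$ takes values in the upper left $SU(k-1)$ and $\mu''$ in the lower right $SU(2)$. If $\mu'\mu''=t$, then $\mu''=(\mu')^{-1}t$ multiplies the last basis vector by $t_k$. This forces $\mu''=t''$, and then $\mu'=t'$. The two blocks share exactly one index, so $T$ is the product of the corresponding tori of ranks $k-2$ and $1$. Therefore
$$Z=\F_n(t')\times\F_n(t'')\times\F_n(1)^{k-1},$$
the last factors coming from the remaining blocks $U(1)$. By Lemma \ref{additive}, $f$ restricts to the sum of the classes $f$ of the factors.

Next we find the excess bundle. At a point of $G\cap\mu^{-1}(t)$, both $d\mu$ and $d\sigma$ are surjective on the tangent space of $U(k)^{4n}$. Hence $d\sigma$ restricted to $\ker d\mu$ has the same kernel and cokernel as $d\mu$ restricted to $\ker d\sigma=TG$. The latter map is the surjection $(d\mu',d\mu'')$ onto $\su(k-1)\oplus\su(2)$, followed by the differential of multiplication,
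$$(v',v'')\mapsto (t'')^{-1}v'\,t''+v''\in\su(k).$$
The subalgebras $\su(k-1)$ and $\su(2)$ are stable under diagonal conjugation and meet only in $0$, so this last map is injective, with image their sum. It follows that the kernel is the tangent space of $G\cap\mu^{-1}(t)$, and that the cokernel is the space $\mathbb C^{k-2}$ of entries $(j,k)$ with $j\leq k-2$. Dividing by $T$, we see that \eqref{excess} applies, with $e(O)=D$. The orientation of $Z$ in \eqref{excess} differs from the product orientation by the sign of the isomorphism $W_k\cong W_{k-1}\oplus W_2\oplus\mathbb C^{k-2}$ just described. This sign depends only on $k$.

For large $n$ the function $(\Delta'\Y)^{2n-1}h/D$ is a polynomial. Multiplying it by $e^f$ and using \eqref{excess}, we obtain
$$\int_{\F_{2n}(t)}e^f\,\Delta^{4n-1}h=\pm\sum_m\int_Ze^f\cdot(\Delta')^{2n-1}h_m\cdot\Y^{2n-1}\Y^m.$$
By \eqref{jac} and \eqref{bracket}, this is the assertion.\qed

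\section{Intersection numbers as residues}\label{residues}

\subsection{Rank two}
Here $\Delta=\Y=\X_1-\X_2$ and $R_2=\mathbb R[\Y,\Y^{-1}]$.

\begin{lemma}\label{ranktwo}
Let $0<\lambda<1$ and $t=\diag(e^{2\pi i\lambda},e^{-2\pi i\lambda})$. With a sign independent of $\lambda$ and of $h\in R_2$,
$$\langle h\rangle_t=\pm\,\res_{\Y=0}\,\frac{e^{\lambda\Y}}{e^\Y-1}\,h.$$
\end{lemma}

\noindent{\bf Proof.} All these $t$ are generic, so the manifolds $\F_g(t)$ form a fiber bundle over the interval $0<\lambda<1$. The bundles $L_i$ and $\V_\xi$, with $\xi=\diag(\lambda,-\lambda)$, vary continuously, so their Chern classes are constant. By \eqref{deff}, the class $f-\lambda\Y$ is then independent of $\lambda$. It therefore suffices to treat $\lambda=\frac12$, that is $t=-I$.

Now $\F_g(-I)$ is a $\mathbb P^1$-bundle over the moduli space $\m$ of rank $2$ and degree $1$, and the classes $f$ and $\Y^2=-4\bar a_2$ come from the base. Hence $\langle\Y^m\rangle_{-I}=0$ for odd $m$. Lemma \ref{compare} in genus $1$, where $\n$ is a point, gives $\langle1\rangle_{-I}=\pm1$ and $\langle\Y^m\rangle_{-I}=0$ for even $m>0$. Consequently
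$$\langle h\rangle_{-I}=\res_{\Y=0}\,K h,\qquad\text{where}\quad K=\sum_{m\geq0}\langle\Y^{-2m}\rangle_{-I}\,\Y^{2m-1}=\pm\Y^{-1}+\cdots.$$

To find the odd series $K$, let $g\geq2$ and consider on $\F_g(-I)\times C$ the Hecke transform
$$\V'=\ker\left(\V\to L_2\boxtimes\mathcal O_p\right),$$
where $L_2$ is the tautological quotient of $\V|_{\m\times p}$. This is an algebraic family of bundles of degree $0$. They are semistable, since every line subsheaf of a stable bundle of rank $2$ and degree $1$ has degree at most $0$. For a line bundle $M$ of degree $\gbar$ on $C$, Grothendieck--Riemann--Roch gives
$$-c_1\left(Rpr_\star(\V'\otimes M)\right)=-pr_\star\ch_2(\V')=-pr_\star\ch_2(\V)+\theta_2=f-\Y/2.$$
For any family of semistable bundles of degree $0$, the determinant of $Rpr_\star(\V'\otimes M)$ is pulled back from the moduli space of such bundles, where it is dual to the theta bundle \cite{DN}. That space has complex dimension $4g-3$, whereas $\F_g(-I)$ has complex dimension $4g-2$. Thus
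$$0=\int_{\F_g(-I)}e^{f-\Y/2}=\res_{\Y=0}\,K\,e^{-\Y/2}\,\Y^{1-2g}\qquad\text{for all }g\geq2.$$
In other words, the even part $-K\sinh(\Y/2)$ of $Ke^{-\Y/2}$ is constant. Comparing leading terms, we find $K=\pm1/(2\sinh(\Y/2))=\pm e^{\Y/2}/(e^\Y-1)$.\qed

\subsection{Induction on the rank}
For $1\leq k\leq r$, write $\langle\ \rangle_k$ for the functional \eqref{bracket} associated with
$$t=\diag(\zeta,\ldots,\zeta,\zeta^{1-k})\in SU(k).$$
This matrix is generic. Indeed, a nonempty proper subcollection or its complement omits the last entry, and so has product $\zeta^j$ with $0<j<r$. For $k=r$ we get $t=\zeta I$. The matrix $t'$ of Lemma \ref{split} is the one belonging to $k-1$, and $t''=\diag(\zeta^{k-1},\zeta^{1-k})$. Accordingly, for $2\leq k\leq r$ we define
$$\rho_k:R_k\to R_{k-1},\qquad\rho_k(h)=\res_{\Y_{k-1}=0}\,\frac{e^{\{d(k-1)/r\}\Y_{k-1}}}{e^{\Y_{k-1}}-1}\,h,$$
with $\Y_1,\ldots,\Y_{k-2}$ held constant. Writing again $\Y=\Y_{k-1}$, Lemmas \ref{split} and \ref{ranktwo} together say that
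\begin{equation}\label{special}
\langle h\rangle_k=\pm\langle\rho_k(h)\rangle_{k-1}\qquad\text{for }h\in D\cdot R_{k-1}[\Y,\Y^{-1}],
\end{equation}
with a sign depending only on $k$.

\begin{proposition}\label{step}
If $h\in R_k$ is symmetric in $\X_1,\ldots,\X_{k-1}$, then, with the same sign,
$$\langle h\rangle_k=\pm(k-1)\,\langle\rho_k(h)\rangle_{k-1}.$$
\end{proposition}

\noindent{\bf Proof.} We first observe that $\langle\ \rangle_k$ is invariant under the exchange of $\X_i$ and $\X_j$, for $i<j<k$. Conjugation by the corresponding permutation matrix fixes $t$. It induces a diffeomorphism of $\F_g(t)$ which preserves $f$ and exchanges the roles of $L_i$ and $L_j$. It preserves the orientations of $U(k)^{2g}$ and $\su(k)$, but acts on $\operatorname{Lie}(T)$ as a reflection. So it reverses the orientation of $\F_g(t)$, and this compensates for the change of sign of $\Delta^{2g-1}$.

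Let $n\geq 1$ exceed the order of the pole of $h$ along each hyperplane $\X_j=\X_k$. The elements $\X_j-\X_k$, $j<k$, generate pairwise comaximal ideals of $R_{k-1}[\Y]$, since their differences are units. By the Chinese remainder theorem, there are $p_1,\ldots,p_{k-1}\in R_{k-1}[\Y]$ with
$$p_i\equiv\delta_{ij}\mod(\X_j-\X_k)^n,\qquad p_1+\cdots+p_{k-1}=1.$$
(Choose all but the last, and define the last by the second equation.)

Let $q_i$ be obtained from $p_i$ by exchanging $\X_i$ and $\X_{k-1}$. Then $q_i$ is divisible by $D^n$, so \eqref{special} applies to $hq_i$. Moreover $q_i\equiv1$ modulo $\Y^n$, so $hq_i-h$ vanishes along $\Y=0$. Since $1/(e^\Y-1)$ has only a simple pole there, $\rho_k(hq_i)=\rho_k(h)$. Using the symmetry of $h$, we conclude that
$$\langle h\rangle_k=\sum_{i=1}^{k-1}\langle hp_i\rangle_k=\sum_{i=1}^{k-1}\langle hq_i\rangle_k=\pm(k-1)\,\langle\rho_k(h)\rangle_{k-1}.$$\qed\\

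\noindent{\bf Proof of Theorem \ref{main}.} The function $h=\mathsf Q/\Delta^{2\gbar}\in R_r$ is symmetric. The operator $\rho_k$ commutes with permutations of $\X_1,\ldots,\X_{k-2}$, so Proposition \ref{step} can be applied for $k=r,r-1,\ldots,2$ in turn. Since $\langle1\rangle_1=1$ by \eqref{jac}, we find
$$\int_{\F_g(\zeta I)}e^f\,\Delta\,\mathsf Q=\langle h\rangle_r=\pm(r-1)!\;\rho_2\cdots\rho_r(h).$$
Lemma \ref{compare} turns this into
$$\int_\n\exp(\bar f_2)\,\mathsf P(\bar a_2,\ldots,\bar a_r)=\pm(-1)^{\gbar\binom r2}\,r^{\gbar}\,\rho_2\cdots\rho_r\left(\frac{\mathsf Q}{\Delta^{2\gbar}}\right),$$
where the sign $\pm$ is independent of $g$ and $\mathsf P$. For $g=1$ and $\mathsf P=1$, the integral is $1$ because $\n$ is a point, and $\rho_2\cdots\rho_r(1)=1$. The sign is therefore $+$, and we have the formula of the theorem.\qed

\begin{remark}
The divisibility by the excess class $D$ in \eqref{special} cannot be dropped. For $h=1$ it would give $\langle1\rangle_r=\pm1$. Lemma \ref{compare} in genus $1$ shows that in fact $\langle1\rangle_r=\pm r!/r$, in agreement with the factors $k-1$ of Proposition \ref{step}.
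\end{remark}

\end{document}
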